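\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\F}{\mathbb{F}}
\newcommand{\alt}{\mathrm{Alt}}
\newcommand{\symm}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\POmega}{\mathrm{P}\Omega}
\newcommand{\PDelta}{\mathrm{P}\Delta}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Maximal subgroups of classical groups]{A short proof of H\"as\"a's bound for the number of classes of maximal subgroups of classical groups}
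\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H\"as\"a proved that an almost simple classical group of dimension $n$ over $\F_q$ has fewer than $2n^{5.2}+n\log_2\log_2 q$ conjugacy classes of maximal subgroups not containing the socle. We give a short proof which needs no computer. The representation growth theorem of Guralnick, Larsen and Tiep, on which the original proof depends, is replaced by two elementary counts, one for alternating groups and one for restricted highest weights. The argument also shows that the first term of the bound can be lowered to $O(n^3)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite almost simple group, and let $m(G)$ be the number of conjugacy classes of maximal subgroups of $G$ that do not contain the socle. For a socle of Lie type of rank $r$ over $\F_q$, R.~Guralnick, M.~Larsen and P.~H.~Tiep \cite{GLT} showed that $m(G)=O(r^6+r\log\log q)$. For classical groups, J.~H\"as\"a made this explicit.

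\begin{thm}[{\cite[Theorem~1.1]{Hasa}}]\label{thm:main}
If the socle of the finite almost simple group $G$ is a classical group of dimension $n$ over $\F_q$, then
\[
m(G)<2n^{5.2}+n\log_2\log_2 q.
\]
\end{thm}

Because of Aschbacher's theorem, the problem is mainly one of counting irreducible projective representations of simple groups. The proof in \cite{Hasa} does this in two long steps. Cross-characteristic representations are counted family by family, using gaps between character degrees, decomposition matrices, tables of small representations and machine computation. For alternating groups and for the defining characteristic, the proof quotes the bounds $n^{2.5}$ and $n^{3.8}$ of \cite[Theorem~1.1]{GLT}. These rest in turn on a long analysis involving Premet's theorem and L\"ubeck's tables.

We use neither step. In their place we prove the three estimates below, each in about a page or less.

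Fix a prime $p$ and let $K$ be the algebraic closure of $\F_p$. For a family $\mathcal{Y}$ of non-abelian simple groups, let $c_n(\mathcal{Y})$ be the number of conjugacy classes of irreducible subgroups of $\PGL_n(K)$ that are isomorphic to a member of $\mathcal{Y}$. After setting aside the family $\cX$ of the 44 groups in Table~\ref{table:X}, we divide the remaining simple groups as follows:
\begin{center}
\begin{tabular}{ll}
$\cA$ & alternating groups of degree at least 9\\
$\cL_{p'}$ & groups of Lie type in characteristic other than $p$\\
$\cL_p$ & groups of Lie type in characteristic $p$.
\end{tabular}
\end{center}

\begin{thm}\label{thm:alt}
For $n\ge 13$ we have $c_n(\cA)<4n^{3.1}$. Moreover, $c_n(\cA)=O(n^2)$ uniformly in $p$.
\end{thm}

\begin{thm}\label{thm:cross}
For $n\ge 13$ we have $c_n(\cL_{p'})<335n^2$.
\end{thm}

In the defining characteristic it will be enough to count restricted modules. Let $R_n(r)$ be the largest number of non-trivial restricted irreducible modules of dimension at most $n$ that a simply connected simple algebraic group of rank $r$ over $K$ can have.

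\begin{thm}\label{thm:restricted}
For all $n\ge 1$ we have $\sum_{r\ge 1}R_n(r)<5.3n^2$.
\end{thm}

These estimates give Theorem~\ref{thm:main}, and also the following.

\begin{cor}\label{cor:cubic}
There is an absolute constant $C$ such that every group $G$ as in Theorem~\ref{thm:main} satisfies $m(G)<Cn^3+n\log_2\log_2 q$.
\end{cor}

Several ideas are taken from earlier work. The division into cases comes from \cite{GLT,Hasa}, as does the use of minimal degrees and class numbers in cross characteristic. Theorem~\ref{thm:cross} is much weaker than the linear bound of \cite{Hasa}, but it suffices here. Lemma~\ref{lemma:halving} is an elementary relative of the bounds for symmetric groups in \cite[Theorem~5.1]{GLT} and \cite[Theorem~B]{KMT}. Its proof uses the familiar device of passing to a subspace invariant under a centraliser, as is done for mapping class groups in \cite{FH}. The weights in Lemma~\ref{lemma:weights} are those of \cite[Section~2.1]{GLT}, where they are obtained from Premet's theorem, and Lemma~\ref{lemma:orbit} appears for type $A$ in \cite[Section~3]{GLT}. The gain comes from multiplying these two bounds together. Finally, Lemma~\ref{lemma:tensor} is a version of a result of Seitz \cite[Corollary~6]{Seitz}, which we prove directly.

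Section~\ref{section:prelim} states the standard results that we quote. They include the published tables of maximal subgroups for $n\le 12$, which replace the tables of Kleidman used in \cite{Hasa}. Theorem~\ref{thm:alt} is proved in Section~\ref{section:alt}, and Theorems~\ref{thm:cross} and~\ref{thm:restricted} in Section~\ref{section:lie}. Section~\ref{section:main} contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:cubic}.

\section{Preliminaries}\label{section:prelim}

We assume the classification of finite simple groups, and write $k(Y)$ for the number of conjugacy classes of a finite group $Y$.

\subsection*{Covering groups}
Let $S$ be a non-abelian simple group with universal covering group $H$. An irreducible copy of $S$ in $\PGL_n(K)$ is the image of an irreducible representation of $H$. Hence
\begin{equation}\label{eq:classes}
c_n(\{S\})\le k(H)\le |Z(H)|\cdot k(S).
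\end{equation}
Twisting a representation by an automorphism of $H$ does not change its image.

The family $\cX$ consists of the sporadic groups, the Tits group and the groups with exceptional Schur multiplier. Table~\ref{table:X} gives the right hand side of \eqref{eq:classes} for each of them, from \cite{Atlas}. The entries add up to $7274$, so $c_n(\cX)<8000$.

\begin{table}[hbt]
\[
\begin{array}{lr@{\qquad}lr@{\qquad}lr@{\qquad}lr}
\toprule
M_{11}&1\cdot10 & Suz&6\cdot43 & Ly&1\cdot53 & \PSU_4(2)&2\cdot20\\
M_{12}&2\cdot15 & Co_1&2\cdot101 & Th&1\cdot48 & \PSU_4(3)&36\cdot20\\
M_{22}&12\cdot12 & Co_2&1\cdot60 & B&2\cdot184 & \PSU_6(2)&12\cdot46\\
M_{23}&1\cdot17 & Co_3&1\cdot42 & M&1\cdot194 & \Sp_6(2)&2\cdot30\\
M_{24}&1\cdot26 & He&1\cdot33 & {}^2F_4(2)'&1\cdot22 & \Omega_7(3)&6\cdot58\\
J_1&1\cdot15 & Ru&2\cdot36 & \alt(5)&2\cdot5 & \Omega_8^+(2)&4\cdot53\\
J_2&2\cdot21 & O'N&3\cdot30 & \alt(6)&6\cdot7 & {}^2B_2(8)&4\cdot11\\
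J_3&3\cdot21 & Fi_{22}&6\cdot65 & \alt(7)&6\cdot9 & G_2(3)&3\cdot23\\
J_4&1\cdot62 & Fi_{23}&1\cdot98 & \alt(8)&2\cdot14 & G_2(4)&2\cdot32\\
HS&2\cdot24 & Fi_{24}'&3\cdot108 & \PSL_3(2)&2\cdot6 & F_4(2)&2\cdot95\\
McL&3\cdot24 & HN&1\cdot54 & \PSL_3(4)&48\cdot10 & {}^2E_6(2)&12\cdot126\\
\bottomrule
\end{array}
\]
\caption{The groups $S$ in $\cX$ and the products $|Z(H)|\cdot k(S)$}\label{table:X}
\end{table}

\subsection*{Groups of Lie type}
Let $S\notin\cX$ be of Lie type in characteristic $\ell$. We regard $G_2(2)'$ as $\PSU_3(3)$ and ${}^2G_2(3)'$ as $\PSL_2(8)$. Then $H$ is the group of fixed points of an endomorphism $\tau\phi^e$ of a simply connected simple algebraic group $\bH$ (see \cite[Chapter~2]{GLS} and \cite[Theorem~5.1.4]{KL}). Here:
\begin{itemize}
\item If $\bH$ is $B_2$ or $F_4$ with $\ell=2$, or $G_2$ with $\ell=3$, then $\phi$ is the exceptional endomorphism whose square is the $\ell$-power Frobenius map, and we put $\eps=2$. Otherwise $\phi$ is that Frobenius map, and $\eps=1$.
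\item $\tau$ is a graph automorphism of order $t\le3$ commuting with $\phi$, and $t=1$ if $\eps=2$.
\end{itemize}
Let $r$ be the rank of $\bH$ and put $Q=\ell^{e/\eps}$. This is an integer except for the Suzuki and Ree groups. The \emph{type} of $S$ is the root system together with $t$. There are at most eight types of each rank.

By Fulman and Guralnick \cite[Theorem~1.1]{FG},
\begin{equation}\label{eq:FG}
k(H)\le 27.2\,Q^r.
\end{equation}
(For the Suzuki and Ree groups, $k(H)$ is $Q^2+3$, $Q^2+8$ or $Q^4+4Q^2+17$.) In rank one we have $k(\SL_2(Q))\le Q+4$.

If $\ell\ne p$, the bounds of Landazuri, Seitz and Zalesskii \cite{LS,SZ} (see \cite[Table~5.3.A]{KL}) imply that the dimension $n$ of any non-trivial irreducible $KH$-module satisfies
\begin{equation}\label{eq:LS}
n\ge (Q^r-1)/2.
\end{equation}

Now suppose that $\ell=p$, and write $L(\lambda)$ for the irreducible $\bH$-module of highest weight $\lambda$. Call $\lambda$ \emph{basic} if it is non-zero and restricted and, in case $\eps=2$, is orthogonal to the long simple roots. For basic $\lambda$ and $0\le i<e$, call the $KH$-module $L(\lambda)^{\phi^i}$ an \emph{atom of level} $i$. Steinberg's theorem (\cite{St63}, \cite[Theorem~43]{StLect}) says that every irreducible $KH$-module is a tensor product of atoms with distinct levels, and that it determines these atoms.

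We read levels modulo $e$. The automorphism group of $H$ is generated by $\phi$ and by inner, diagonal and ordinary graph automorphisms \cite[Theorem~2.5.1]{GLS}. Also, $\phi^e=\tau^{-1}$ on $H$, and $L(\lambda)$ is defined over $\F_p$. So each of the following operations permutes the atoms and adds a constant to all levels:
\begin{itemize}
\item twisting by an automorphism of $H$ (for $\phi$ the constant is 1);
\item taking duals (the constant is 0);
\item raising matrix entries to the $p$-th power (this is the twist by $\phi^\eps$).
\end{itemize}

\subsection*{Maximal subgroups}
Let $G$ be as in Theorem~\ref{thm:main}, with socle $G_0$ and $q=p^f$. The natural module $V$ is defined over $\F=\F_{q^2}$ in the unitary case and over $\F=\F_q$ otherwise. We may assume that $n\ge3$ for unitary groups, that $n\ge4$ for symplectic groups, and that $n\ge7$ for orthogonal groups, with $q$ odd if $n$ is odd. Indeed, the standard isomorphisms \cite[Section~2.9]{KL} bring any other group to this form without increasing $n$ or $q$. The exceptions are $\POmega_4^-(q)\cong\PSL_2(q^2)$ and $\Sp_4(2)'\cong\PSL_2(9)$, where the change also lowers the bound to be proved.

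If $M$ is a maximal subgroup of $G$ not containing $G_0$, then $M\cap G_0\ne1$ (see \cite[p.~395]{LPS}), so $M=N_G(M\cap G_0)$. It therefore suffices to count the $G_0$-classes of the groups $M\cap G_0$. We quote the following facts.

\begin{enumerate}
\item[(M1)] For $n\le12$, all these classes are listed in \cite[Chapter~8]{BHR}, including those that arise when $G$ contains an exceptional graph automorphism. For a given $G_0$, each odd prime divisor of $f$ accounts for at most $n$ classes of subfield subgroups. The remaining entries give fewer than $10n^2$ classes in total.

\item[(M2)] For $n\ge13$, Aschbacher's theorem (\cite{Asch}, see \cite[Section~1.2]{KL}) places $M$ in one of the geometrical families $\cC_1,\dots,\cC_8$ or in the family $\cS$. In the latter case $M$ is almost simple. Its socle $S\le G_0$ is the image of an absolutely irreducible representation $\rho\colon H\to\GL(V)$ that cannot be realised over a proper subfield of $\F$.

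\item[(M3)] For $n\ge13$, the geometrical subgroups are sorted into types in \cite[Tables~3.5.A--F]{KL}, and each type gives at most $n$ classes in $G_0$. There is one subfield type for each odd prime divisor of $f$. Every other type is specified by its family, a positive integer at most $n$, and one of at most ten further alternatives (such as the signs of forms). So there are at most $80n$ other types.

\item[(M4)] Let $\PDelta$ be the projective group of similarities of $V$. Absolutely irreducible simple subgroups of $G_0$ that are conjugate in $\PGL_n(K)$ are conjugate in $\PDelta$ \cite[Corollary~2.10.4]{KL}. The group $\PDelta/G_0$ is soluble, of order at most $\max(n,8)$ \cite[Table~2.1.D]{KL}.
\end{enumerate}
Note that $f$ has at most $\log_2 f\le\log_2\log_2q$ prime divisors.

\section{Alternating groups}\label{section:alt}

Let $d\ge9$, so that $H$ is the double cover of $\alt(d)$. For $5\le i\le d$, let $H_i$ be the preimage in $H$ of the alternating group on the first $i$ points. It is quasisimple and contains $Z(H)$. The next lemma covers all characteristics and spin modules at once.

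\begin{lemma}\label{lemma:halving}
Let $j\ge0$ and $3j+5\le i\le d$. If $U$ is a non-zero $KH_i$-module with $\dim U<2^{j+1}$, then $H_{i-3j}$ fixes a non-zero vector of $U$.
\end{lemma}

\begin{proof}
We use induction on $j$. Let $g$ be the unique element of order 3 lying over the cycle $(i-2,i-1,i)$. The perfect group $H_i$ is generated by the conjugates of $g$. So if $g$ acts as a scalar, then $H_i$ acts trivially and we are done. This covers $j=0$.

Otherwise, let $\alpha$ be an eigenvalue of $g$. The kernel and the image of $g-\alpha$ are both non-zero, and their dimensions add up to $\dim U$. Thus one of them has dimension less than $2^j$. It is invariant under $H_{i-3}$, which centralises $g$, and we apply the induction hypothesis to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
Put $j=\lfloor\log_2n\rfloor$ and $m=3j$, so that $m\ge9$. Let $u_i$ be the number of partitions of $i$, and let $P(m)=u_0+\dots+u_m$. Let $U$ be an irreducible $KH$-module of dimension $n$. We have $d\le n+2$ by \cite[Proposition~5.3.7]{KL}.

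Suppose first that $d\ge m+5$; this leaves at most $n-11$ values of $d$. By Lemma~\ref{lemma:halving}, $H_{d-m}$ fixes a non-zero vector of $U$. Hence $Z(H)$ acts trivially, and $U$ is a quotient of the permutation module on $m$-tuples of distinct points. The composition factors of this module for $\symm(d)$ are modules $D^\mu$ with $\mu_1\ge d-m$ \cite[Theorem~12.1]{James}, and there are at most $P(m)$ such partitions $\mu$. The constituents of one $D^\mu$ on $\alt(d)$ are conjugate under $\symm(d)$, so they give the same class of subgroups. Thus each of these $d$ contributes at most $P(m)$ classes.

If $d\le m+4$, we use only that $U$ is a constituent of an irreducible module for a double cover of $\symm(d)$. There are at most $2u_d$ such modules, and again each gives one class. Altogether,
\begin{equation}\label{eq:alt}
c_n(\cA)\le(n-11)P(m)+2P(m+4).
\end{equation}

Let $\gamma=(1+\sqrt5)/2$. The well-known inequality $u_i\le u_{i-1}+u_{i-2}$ gives $u_i\le\gamma^i$, whence $P(m)<\gamma^{m+2}$. Since $\gamma^3<2^{2.1}$, we have $\gamma^m<n^{2.1}$. Since also $2\gamma^4<14$, we obtain
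\[
c_n(\cA)<\gamma^2(n+3)n^{2.1}<4n^{3.1}.
\]
Finally, the classical bound $u_i\le e^{\pi\sqrt{2i/3}}$ gives $P(m+4)=O(n)$, so \eqref{eq:alt} is $O(n^2)$.
\end{proof}

\section{Groups of Lie type}\label{section:lie}

We begin with the cross-characteristic case.

\begin{proof}[Proof of Theorem~\ref{thm:cross}]
Put $x=2n+1$. By \eqref{eq:classes} and \eqref{eq:LS}, it is enough to add up $k(H)$ over the groups with $Q^r\le x$. The groups $\SL_2(Q)$ contribute at most $x(x+4)$.

For the others, note that the powers of an integer greater than 1 that do not exceed $x$ have sum less than $2x$. If $Q$ is an integer and $r\ge2$, then $2\le Q\le\sqrt x\le 1+n/3$, which leaves at most $n/3$ values of $Q$. For each of them the sum of $Q^r$ over all ranks and types is less than $8\cdot2x$. In each of the three Suzuki and Ree families, the numbers $Q^r$ are distinct powers of one prime, so their sum is less than $2x$. Now \eqref{eq:FG} gives
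\[
c_n(\cL_{p'})\le x(x+4)+27.2\cdot2x\left(\frac{8n}{3}+3\right).
\]
The right hand side divided by $n^2$ is decreasing in $n$, and is less than $335$ at $n=13$.
\end{proof}

We turn to restricted modules. Let $\bH$ be a simply connected simple algebraic group over $K$, with simple roots $\alpha_1,\dots,\alpha_r$, fundamental weights $\omega_1,\dots,\omega_r$ and Weyl group $W$. For a set $I$ of nodes of the Dynkin diagram, let $W(I)$ be the subgroup generated by the corresponding simple reflections. For $1\le h\le r$, put
\[
N(r,h)=\frac{(r+1)!}{(r-h+1)!}=h!\binom{r+1}{h}.
\]

\begin{lemma}\label{lemma:orbit}
If $|I|=r-h$, then $[W:W(I)]\ge N(r,h)$.
\end{lemma}

\begin{proof}
At most one connected component of $I$ is not of type $A$. Call it $I_0$, and let $I_0$ be empty if there is none. The inequality $(a+1)!\,(b+1)!\le(a+b+1)!$ gives
\[
|W(I)|\le|W(I_0)|\,\frac{(|I|+1)!}{(|I_0|+1)!}.
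\]
Now enlarge $I_0$ to the whole diagram one node at a time, keeping it connected. At the step which produces a diagram with $l$ nodes, the order of the Weyl group is multiplied by the size of the orbit of a fundamental weight. This orbit spans an $l$-dimensional space and has sum zero, so its size is at least $l+1$. Therefore
\[
|W|\ge|W(I_0)|\,\frac{(r+1)!}{(|I_0|+1)!},
\]
and the claim follows on dividing.
\end{proof}

\begin{lemma}\label{lemma:weights}
Let $\lambda=\sum_i a_i\omega_i$ be a non-zero restricted weight. Put $J=\{i:a_i>0\}$ and $h=|J|$. Then
\[
\dim L(\lambda)\ge N(r,h)\prod_{i\in J}\lceil a_i/2\rceil.
\]
\end{lemma}

\begin{proof}
Let $v$ be a highest weight vector, and let $x_i$ and $y_i$ be the Chevalley generators of the Lie algebra for the roots $\alpha_i$ and $-\alpha_i$. For $0\le b_i\le a_i$, consider $w=y_r^{b_r}\cdots y_1^{b_1}v$. As $x_i$ commutes with $y_j$ for $j\ne i$, applying $x_1^{b_1},\dots,x_r^{b_r}$ in turn to $w$ gives
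\[
\Bigl(\prod_{i=1}^r b_i!\;a_i(a_i-1)\cdots(a_i-b_i+1)\Bigr)v.
\]
This is non-zero because $a_i<p$. So $w\ne0$, and $\lambda-\sum_i b_i\alpha_i$ is a weight of $L(\lambda)$.

Now take $0\le b_i<a_i/2$ for $i\in J$ and $b_i=0$ for $i\notin J$. The coefficient of $\omega_i$ in the resulting weight is at least $a_i-2b_i$. Hence the weight is dominant, and its stabiliser in $W$ lies in $W(I)$, where $I$ is the complement of $J$. We have found $\prod_{i\in J}\lceil a_i/2\rceil$ distinct dominant weights. Their $W$-orbits are disjoint, and each has at least $N(r,h)$ elements by Lemma~\ref{lemma:orbit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:restricted}]
We count the weights $\lambda$ for which the bound of Lemma~\ref{lemma:weights} is at most $n$. This count depends only on $r$ and $n$.

If $h=1$, then $r<n$. There are $r$ choices for $J$ and at most $2n/(r+1)$ for the coefficient. Summed over $r$, this gives fewer than $2n^2$ weights.

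Let $h\ge2$. There are $\binom rh\le N(r,h)/h!$ choices for $J$. Put $y=n/N(r,h)$ and $\beta=\sum_{a\ge1}\lceil a/2\rceil^{-2}=\pi^2/3$. The number of tuples $(a_i)_{i\in J}$ of positive integers with $\prod_i\lceil a_i/2\rceil\le y$ is at most
\[
\sum_{(a_i)}\left(\frac{y}{\prod_i\lceil a_i/2\rceil}\right)^2=y^2\beta^h,
\]
where the sum runs over all tuples. So there are at most $n^2\beta^h/(h!\,N(r,h))$ weights with given $r$ and $h$. The sum $\sum_{r\ge h}1/N(r,h)$ telescopes to $1/((h-1)\,h!)$. Thus the total for $h\ge2$ is at most
\[
n^2\sum_{h\ge2}\frac{\beta^h}{(h-1)(h!)^2}=(2.705\ldots+0.494\ldots+0.067\ldots+\cdots)\,n^2<3.3n^2.\qedhere
\]
\end{proof}

\section{Main result}\label{section:main}

We return to the group $G$. One step remains. The number $c_n(\cL_p)$ is infinite, since the field of $S$ and the levels of the atoms are arbitrary, so here we must use the maximality of $M$.

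Assume that $n\ge13$. Fix a basis of $V$, orthonormal in the unitary case, and put $\bar V=V\otimes_\F K$. Let $F$ be the automorphism of $\GL_n(K)$ that raises matrix entries to the $q$-th power, followed by the inverse transpose in the unitary case. It acts on $\PGL_n(K)$, where it centralises $G_0$. For a $KH$-module $U$, we write $U^F$ for the module obtained by the same operation on matrices. Let $\Sigma$ be the group of automorphisms of $\PGL_n(K)$ generated by the inner automorphisms, the $p$-th power map on entries and the inverse transpose. As $n\ge13$, every automorphism of $G_0$ is induced by an element of $\Sigma$ \cite[Theorem~2.1.4]{KL}.

\begin{lemma}\label{lemma:tensor}
Let $M\in\cS$ be maximal in $G$, with socle $S\in\cL_p$. After twisting $\rho$ by an automorphism of $H$, we have
\[
\bar V\cong U\otimes U^F\otimes\dots\otimes U^{F^{s-1}}
\]
for some $s\ge1$, where $U=L(\lambda)$ and $\lambda$ is basic. Moreover, $e=\eps sf$ or $e=sf/t$.
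\end{lemma}

\begin{proof}
Write $\bar V=V_1\otimes\dots\otimes V_s$ as a product of atoms with distinct levels. Let $S_i\cong S$ be the image in $\PGL_n(K)$ of $H$ acting on the factor $V_i$ alone. Then $S$ is a diagonal subgroup of $X=S_1\times\dots\times S_s$.

By the uniqueness in Steinberg's theorem and Schur's lemma, the set $\{S_1,\dots,S_s\}$ is determined by $\rho$. The subgroup $S$ determines $\rho$ up to an automorphism of $H$, and automorphisms permute atoms and shift levels, so the set depends only on $S$. Taking duals and $p$-th powers also permutes atoms and shifts levels. It follows that every element of $\Sigma$ normalising $S$ permutes the $S_i$. In particular $F$ does so, and $F\circ\rho=\rho$ shows that it permutes the atoms $V_i$ in the same way.

We claim that $F$ is transitive on the $S_i$. We may assume that $s\ge2$. For an orbit $O$ of $F$, the projection of $S$ to $\prod_{i\in O}S_i$ is centralised by $F$. It is the whole group of fixed points there, since a fixed element is determined by any one coordinate. So the group $D$ of fixed points of $F$ in $X$ is a direct product of copies of $S$, one for each orbit, and it contains $S$ diagonally.

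Next we show that $D\le G_0$. As $D$ is perfect, it is enough by (M4) to show that $D\le\PDelta$. For linear and unitary groups this holds because $\PDelta$ is the group of fixed points of $F$. For the other groups, we must check that $X$ preserves the form. Here $\bar V$ is self-dual, and duality preserves levels, so every $V_i$ is self-dual. The invariant bilinear form on $\bar V$ is unique up to a scalar. It is therefore the product of invariant forms on the $V_i$, and $X$ preserves it.

If $G_0$ is orthogonal and $p=2$, we also need the quadratic form. The forms on the $V_i$ are then alternating. Since $s\ge2$, their product is the polarisation of a unique quadratic form vanishing on all pure tensors \cite[Section~4.4]{KL}, and $X$ preserves this form. It equals the given quadratic form, because the difference of the two is the square of an $H$-invariant linear form.

Thus $D=X\cap G_0$. Each element of $M$ acts on $G_0$ as an element of $\Sigma$ that normalises $S$, and hence $X$. So $M\le N_G(D)$. If $F$ had more than one orbit, then $D$ would not be simple, so it would not be normal in $G$. Maximality would give $M=N_G(D)\ge D$. The diagonal subgroup $S$ would then be normal in $D$, which is false. This proves the claim. Twisting by a power of $\phi$ moves $V_1$ to level 0 and gives the stated decomposition.

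It remains to find $e$. The map $F$ adds $\eps f$ to levels, and the $s$ distinct levels of the $V_i$ form one orbit. Hence
\[
e=s\cdot\gcd(e,\eps f).
\]
As $\phi^{et}$ is trivial on $H$, the traces of $\rho$ are fixed by the $p^{et}$-th power map. An absolutely irreducible representation over a finite field can be realised over the field generated by its traces, so by (M2) the traces generate $\F$. Therefore $f$ divides $et$, and so $\eps f/\gcd(e,\eps f)$ divides $\eps t$. Since $\eps t$ is 1, 2 or 3, we conclude that $\gcd(e,\eps f)$ is $\eps f$ or $f/t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n\le12$, then (M1) gives
\[
m(G)<10n^2+n\log_2\log_2q,
\]
and $10n^2<2n^{5.2}$ for $n\ge2$. From now on let $n\ge13$.

\textbf{Geometrical families.} By (M3), these give at most $n(80n+\log_2\log_2q)$ classes.

\textbf{Family $\cS$.} Here $M=N_G(S)$. By (M4), each $\PGL_n(K)$-class of socles $S$ accounts for at most $n$ classes of maximal subgroups. For socles in $\cX$, $\cA$ and $\cL_{p'}$, the number of $\PGL_n(K)$-classes is bounded by Table~\ref{table:X} and Theorems~\ref{thm:alt} and~\ref{thm:cross}.

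For $S\in\cL_p$ we use Lemma~\ref{lemma:tensor}. Given the rank $r$, there are at most eight choices for the type and then at most $R_n(r)$ for $\lambda$. The equation $n=(\dim L(\lambda))^s$ determines $s$, after which there are at most two choices for $e$. These data determine $H$ and the module $\bar V$, and so the class of $S$. By Theorem~\ref{thm:restricted}, the number of classes is less than $16\cdot5.3n^2<85n^2$.

\begin{table}[hbt]
\[
\begin{array}{lrr}
\toprule
\text{subgroups} & \text{term of }B(n) & \text{at }n=13\text{ (rounded up)}\\
\midrule
\text{geometrical} & 80n & 1040\\
\cS,\ \text{socle in }\cX & 8000 & 8000\\
\cS,\ \text{socle in }\cA & 4n^{3.1} & 11358\\
\cS,\ \text{socle in }\cL_{p'} & 335n^2 & 56615\\
\cS,\ \text{socle in }\cL_p & 85n^2 & 14365\\
\midrule
\text{total} & & 91378\\
\bottomrule
\end{array}
\]
\caption{The terms of $B(n)$}\label{table:final}
\end{table}

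\textbf{Conclusion.} We have shown that
\[
m(G)\le nB(n)+n\log_2\log_2q,
\]
where $B(n)$ is the sum of the terms in Table~\ref{table:final}. The ratio $B(n)/n^{4.2}$ is decreasing, and $B(13)<95000<2\cdot13^{4.2}$. Hence $nB(n)<2n^{5.2}$ for all $n\ge13$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cubic}]
By the second part of Theorem~\ref{thm:alt}, the term $4n^{3.1}$ in Table~\ref{table:final} may be replaced by $O(n^2)$. Then $B(n)=O(n^2)$, and (M1) covers $n\le12$.
\end{proof}

\end{document}
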